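\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eP}{e^{\rm Pek}}
\newcommand{\hP}{h^{\rm Pek}}
\newcommand{\HP}{H^{\rm Pek}}
\newcommand{\M}{M^{\rm LP}}

\begin{document}

\title{A short proof of the parabolic upper bound for the energy-momentum relation of a strongly coupled polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lowest energy of the Fr\"ohlich polaron at fixed total momentum for large coupling constant $\alpha$. Mitrouskas, My\'sliwy and Seiringer bounded it from above by the sum of the Pekar energy, its first quantum correction, and the kinetic energy of a particle with the Landau--Pekar mass. We give a short proof of their theorem, which also reduces the error from $\alpha^{-5/2+\varepsilon}$ to $\alpha^{-8/3}$. The trial state is a non-negative function of the phonon field times a phase. By convexity, the energy of the first factor is bounded by an explicit Gaussian integral. The momentum enters only through the phase, whose gradient produces the Landau--Pekar mass.
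\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Model}

An electron in a polar crystal deforms the lattice around it and has to carry the deformation along when it moves. Fr\"ohlich's model \cite{Fr} for this composite object, the polaron, is
\begin{equation}
H_\alpha=-\Delta_x+\alpha^{-2}\N+\alpha^{-1}\phi(h_x),\qquad h_x(y)=-\frac1{2\pi^2|x-y|^2},
\end{equation}
in strong coupling units. It acts on $L^2(\R^3)\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2(\R^3)$, $\N$ is the number operator, and $\phi(v)=a^\dagger(v)+a(v)$ with $[a(v),a^\dagger(v')]=\langle v,v'\rangle$.

Let $P_f=\mathrm d\Gamma(-i\nabla)$. The total momentum $-i\nabla_x+P_f$ is conserved, and the fiber of $H_\alpha$ at total momentum $P\in\R^3$ is the operator \cite{LLP}
\begin{equation}
H_\alpha(P)=(P_f-P)^2+\alpha^{-2}\N+\alpha^{-1}\phi(h_0)
\end{equation}
on $\mathcal F$. Our subject is the energy-momentum relation $E_\alpha(P)=\inf\sigma(H_\alpha(P))$.

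Since $h_x\notin L^2$, both operators are defined as quadratic forms \cite{LY,GW}. Their form domains are $D(\nabla_x)\cap D(\N^{1/2})$ and
\[
\mathcal Q=D(P_f)\cap D(\N^{1/2}),
\]
respectively. On these domains the interaction is the limit $\Lambda\to\infty$ of the form in which $h_x$ is replaced by $h_x^\Lambda=\mathbf 1(|\nabla|\le\Lambda)h_x\in L^2$.

\subsection{Pekar functionals}

Let $\hh=L^2(\R^3;\R)$. A classical field $v\in\hh$ creates the potential $V^v(x)=2\langle v,h_x\rangle=-2((-\Delta)^{-1/2}v)(x)$. The Pekar functionals of the electron and of the field are
\begin{align}
\mathcal E^{\rm Pek}(\eta)&=\|\nabla\eta\|^2-\frac1{4\pi}\iint\frac{|\eta(x)|^2|\eta(y)|^2}{|x-y|}\dd x\dd y,\qquad\|\eta\|=1,\\
\mathcal F^{\rm Pek}(v)&=\|v\|^2+\inf\sigma(-\Delta+V^v).
\end{align}
Completing a square shows that they have the same infimum $\eP<0$. By Lieb's theorem \cite{Li}, $\mathcal E^{\rm Pek}$ has a positive radial minimizer $\psi\in H^1$. Then $\mathcal F^{\rm Pek}$ is minimized by the radial function
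\begin{equation}\label{eq:phi}
\varphi=(-\Delta)^{-1/2}\psi^2=-\int\psi(x)^2\,h_x\dd x,
\end{equation}
and $\psi$ is the ground state, with eigenvalue zero, of
\[
\hP=-\Delta+V^\varphi+\|\varphi\|^2-\eP .
\]
The potential $V^\varphi=-(2\pi|\cdot|)^{-1}*\psi^2$ is bounded and vanishes at infinity, so this eigenvalue is simple and lies below the essential spectrum. Standard facts on Schr\"odinger operators \cite{RS} therefore give $\psi\in H^2$ and
\begin{equation}\label{eq:gap}
\hP+|\psi\rangle\langle\psi|\ge\gamma(1-\Delta),\qquad e^{a|x|}\psi\in H^1
\end{equation}
for some $\gamma>0$ and all small $a>0$. In particular $\psi^2\in H^2\cap L^1$, whence $\varphi\in H^3$. Moreover, the reduced resolvent $R$, which inverts $\hP$ on $\{\psi\}^\perp$ and vanishes on $\psi$, is bounded from $H^{-1}$ to $H^1$.

The Landau--Pekar mass and the Hessian of the field functional are defined by
\begin{equation}\label{eq:hess}
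\M=\frac23\|\nabla\varphi\|^2,\qquad
\langle v,\HP v\rangle=\lim_{t\to0}\frac{\mathcal F^{\rm Pek}(\varphi+tv)-\eP}{t^2}\quad(v\in\hh).
\end{equation}
The following lemma expresses $\HP$ through the linear response $u$ of the electron to a change of the field. Here $\hP$ and $R$ act on the variable $x$ of $\hh$-valued functions.

\begin{lemma}\label{lem:pekar}
The limit $g_x=\lim_{\Lambda\to\infty}(h^\Lambda_x+\varphi)\psi(x)$ exists in $H^{-1}(\R^3;\hh)$. The function $u=Rg\in H^1(\R^3;\hh)$ has the following properties.
\begin{itemize}
\item[(i)] $\hP u=g$ and $\int\psi(x)u_x\dd x=0$.
\item[(ii)] $\int e^{2a|x|}\|u_x\|^2\dd x<\infty$ for small $a>0$.
\item[(iii)] With $u^v(x)=\langle v,u_x\rangle$ one has $\langle v,(1-\HP)v\rangle=4\langle u^v,\hP u^v\rangle$ for all $v\in\hh$. Moreover, $0\le\HP\le1$ and $1-\HP$ is trace class.
\end{itemize}
\end{lemma}

We prove it in Section \ref{sec:remaining}.

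\subsection{Motivation and goal of this work}

Landau and Pekar \cite{LP} predicted that a slow, strongly coupled polaron moves like a free particle of mass $\alpha^4\M$. Its rest energy converges to $\eP$ \cite{DV,LT}, and the zero-point motion of the field contributes a correction of order $\alpha^{-2}$. Below the threshold for phonon emission this leads to
\begin{equation}\label{eq:expansion}
E_\alpha(P)\approx\eP+\frac{\Tr(\sqrt{\HP}-1)}{2\alpha^2}+\frac{P^2}{2\alpha^4\M}.
\end{equation}
The analogue of the second term was first established for confined models \cite{FrS,FeS}. Mitrouskas, My\'sliwy and Seiringer \cite{MMS} proved \eqref{eq:expansion} as an upper bound for $|P|\le c\alpha$, with error $C_{c,\varepsilon}\alpha^{-5/2+\varepsilon}$. Brooks and Seiringer \cite{BS1,BS2} proved the corresponding lower bound.

The proof in \cite{MMS} projects a localized state onto total momentum $P$. This forms a linear superposition of all its translates, and most of the work goes into the matrix elements between different translates. We know of one other route to the momentum dependent term. It combines Polzer's theorem that $E_\alpha$ is concave in $P^2$ \cite{Po} with Brooks's sharp lower bound on the effective mass \cite{Br}. That route requires a detailed analysis of the true ground state, and gives an error $\alpha^{-2-\delta}$ for some $\delta>0$.

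Our goal is a direct proof that needs neither matrix elements between translates nor information on the true ground state. We regard states as functions of the phonon field and add up the \emph{probability densities} of the translates instead of their amplitudes. By convexity this does not raise the energy. We then multiply by a phase $e^{iP\cdot Y}$, where $Y$ is the position of the polaron as read off from the field. This phase commutes with the interaction, so its cost is given by an exact formula.

Several ingredients come from earlier work. The closest is \cite{Br}, from which we take the idea of creating momentum with a translation covariant position, obtained by correcting a rough center so that its gradient is proportional to $\nabla\varphi$. There the position is a function of the phonon coordinates, which does not commute with the interaction, and it acts on the true ground state. Collective coordinates for the polaron are much older, see e.g.\ \cite{EG}. Our correction is a single Newton step, as in Le Cam's one-step estimator in statistics \cite[Section 5.7]{vdV}.

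Our localized state has the first-order adiabatic form used in \cite{MMS,BM}, with the cutoffs removed and the zero modes squeezed. The field representation underlies the upper bounds in \cite{FrS,FeS}, and it is remarked in \cite{BS1} that those methods also cover the unconfined case at $P=0$. Comparing fibers by positivity in this representation goes back to L.~Gross \cite{LG}, and the convexity we use is that of \cite[Theorem 7.8]{LL}. Trial states made of a positive function and a variational phase are familiar from Leggett's bound on the superfluid fraction \cite{Le}.

\section{Main Result}

\begin{theorem}\label{thm:main}
There are constants $C,\alpha_0>0$ such that
\begin{equation}\label{eq:main}
E_\alpha(P)\le\eP+\frac{\Tr(\sqrt{\HP}-1)}{2\alpha^2}+\frac{P^2}{2\alpha^4\M}+C\alpha^{-8/3}\Big(1+\frac{P^2}{\alpha^2}\Big)
\end{equation}
for all $P\in\R^3$ and $\alpha\ge\alpha_0$.
\end{theorem}

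The trace is finite by Lemma \ref{lem:pekar}(iii). For $|P|\le c\alpha$ the error is at most $C(1+c^2)\alpha^{-8/3}$. Since $8/3>5/2$, this contains the main theorem of \cite{MMS}.

\begin{remark}
It is known that $E_\alpha(P)\le E_\alpha(0)+\alpha^{-2}$ for all $P$ \cite{Mo,LMM}. Using this for $|P|\ge\sqrt{2\M}\alpha$, one may replace the last two terms in \eqref{eq:main} by $\min\{P^2/(2\alpha^4\M),\alpha^{-2}\}+C\alpha^{-8/3}$.
\end{remark}

We next fix the representation of Fock space, define the trial state, and restate the theorem as a variational estimate. From now on $\alpha$ is large, and constants $C$ do not depend on $\alpha$ or $P$. We write $B_t\subset\R^3$ for the closed ball of radius $t$ about the origin, and $T_yv=v(\cdot-y)$.

\subsection{The field representation}

We use the following textbook facts, see \cite{Ja} and \cite[Chapter 1]{Nu}. Let $\mu$ be white noise, the centered Gaussian measure on real tempered distributions $q$ on $\R^3$ with $\E[q(v)q(v')]=\langle v,v'\rangle$. The random variable $q(v)$ is defined for all $v\in\hh$ by continuity. One can identify $\mathcal F$ with $L^2(\mu)$ so that the vacuum is the function $1$ and $\phi(v)$, $v\in\hh$, is multiplication by $q(v)$.

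\emph{Number operator.} Let $D$ be the gradient with respect to $q$ in the directions of $\hh$, so that $Dq(v)=v$. It is closed on $D(\N^{1/2})$, and
\begin{equation}\label{eq:mehler}
\|\N^{1/2}F\|^2=\E\|DF\|^2,\qquad
\langle F,(1-e^{-t\N})F\rangle=\tfrac12\E|F(q)-F(q_t)|^2 .
\end{equation}
The second identity is Mehler's formula, with $q_t=e^{-t}q+\sqrt{1-e^{-2t}}\,q'$ and $q'$ an independent copy of $q$.

\emph{Momentum.} The field as seen from the point $y$ is $q^y(v)=q(T_yv)$. The maps $q\mapsto q^y$ preserve $\mu$, and
\begin{equation}\label{eq:flow}
(e^{-iy\cdot P_f}F)(q)=F(q^y),\qquad P_f=i\partial,\qquad\partial F(q)=\nabla_yF(q^y)\big|_{y=0}.
\end{equation}
Both $D$ and $\partial$ map real functions to real ones. They obey the chain rule and, on bounded functions in their domains, the product rule.

\emph{Weyl operator.} The unitary $W=e^{a^\dagger(\alpha\varphi)-a(\alpha\varphi)}$ preserves $D(\N^{1/2})$. It satisfies $W^\dagger A(q)W=A(q+2\alpha\varphi)$ for multiplication operators $A$, and $W^\dagger\N W=\N+\alpha\phi(\varphi)+\alpha^2\|\varphi\|^2$. Hence
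\begin{equation}\label{eq:shift}
\widetilde H_\alpha:=W^\dagger(H_\alpha-\eP)W=\hP+\alpha^{-2}\N+\alpha^{-1}\phi(h_x+\varphi).
\end{equation}

\emph{Gaussian fields.} Let $n$ be a random $C^3$ function on $\R^3$ such that $\nabla^\beta n(y)$ is Gaussian for every $y$ and every multi-index $|\beta|\le3$. Sobolev's inequality on unit balls and the equivalence of Gaussian moments give
\begin{equation}\label{eq:sobolev}
\E\|n\|^p_{C^2(B)}\le C_p\sum_{|\beta|\le3}\int_B\big(\E|\nabla^\beta n(y)|^2\big)^{p/2}\dd y
\end{equation}
for $p>3$ and all balls $B$ of radius at least one, with $C_p$ independent of $B$.

\subsection{Trial state and variational estimate}

\emph{The modulus.} By Lemma \ref{lem:pekar}(iii), $\hh$ has an orthonormal basis $(e_j)$ with $\HP e_j=\omega_j^2e_j$, $0\le\omega_j\le1$ and $\sum_j(1-\omega_j)<\infty$. Thus only finitely many $\omega_j$ vanish, and the others are bounded away from zero. We need nothing else about the kernel of $\HP$. Put
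\begin{equation}\label{eq:sigma}
\sigma_j=\begin{cases}\omega_j^{-1}&\text{if }\omega_j>0,\\ \alpha^{2/3}&\text{if }\omega_j=0,\end{cases}
\qquad\Sigma e_j=\sigma_je_j .
\end{equation}
For large $\alpha$ we have $1\le\Sigma\le\alpha^{2/3}$ and $\sum_j(\sigma_j-1)\le C\alpha^{2/3}$. Because this sum is finite, the product
\begin{equation}
\Upsilon(q)=\prod_j\sigma_j^{-1/4}\exp\Big(\tfrac14(1-\sigma_j^{-1})\,q(e_j)^2\Big)
\end{equation}
converges in $L^2(\mu)$ to a unit vector. Under the probability measure $\nu=\Upsilon^2\mu$ the field is centered Gaussian with $\E_\nu[q(v)q(v')]=\langle v,\Sigma v'\rangle$. We define
\begin{equation}\label{eq:modulus}
\Phi(x,q)=\big(\psi(x)-\alpha^{-1}q(u_x)\big)\Upsilon(q),\qquad
F(q)=\Big(\int|(W\Phi)(x,q^{-x})|^2\dd x\Big)^{1/2}.
\end{equation}

\emph{The phase.} We locate the polaron by correlating the field with translates of $\varphi$. To have a definition for every $q$, we pick a real $f\in C_c^\infty(\R^3)$ with $\|f-\varphi\|_{H^3}\le\alpha^{-1}$ and set
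\begin{equation}
m_q(y)=\frac{q(T_yf)}{2\alpha},\qquad m_*(y)=\langle\varphi,T_y\varphi\rangle .
\end{equation}
The function $m_q$ is smooth and linear in $q$, and $m_{q^x}=m_q(x+\cdot)$. The function $m_*$ is even, vanishes at infinity and has bounded continuous derivatives up to third order. Since $\varphi$ is radial,
\begin{equation}\label{eq:mass}
\nabla^2m_*(0)=-\tfrac12\M\,\mathbf 1,\qquad\|P\cdot\nabla\varphi\|^2=\tfrac12\M P^2 .
\end{equation}

We fix the following objects, none of which depends on $\alpha$. Let $b=m_*(0)/4$, and choose $r\ge1$ with $m_*\le b$ outside $B_r$. Let $\chi:\R\to[0,1]$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,2b]$ and $\chi=1$ on $[3b,\infty)$. Then $s=\int_{B_r}\chi(m_*-b)\dd y>0$. Let $\kappa:\R\to\R$ be smooth with bounded derivative, $\kappa(t)\ge\max\{t,s/2\}$ for all $t$, and $\kappa(t)=t$ for $t\ge s$.

For real $m\in C^2(B_\alpha)$ define
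\begin{equation}\label{eq:Y}
Z(m)=\frac{\int_{B_\alpha}y\,\chi(m(y))\dd y}{\kappa\big(\int_{B_\alpha}\chi(m(y))\dd y\big)},\qquad
Y(m)=Z(m)+\frac2{\M}\nabla m(Z(m)).
\end{equation}
Note that $|Z(m)|<\alpha$. The point $Z$ is the barycenter of the region where $m$ is large, and $Y$ is one Newton step from there towards the maximum of $m$. The trial state is
\begin{equation}\label{eq:trial}
\Psi_\alpha(P)=e^{i\vartheta}F,\qquad\vartheta(q)=P\cdot Y(m_q).
\end{equation}

The next lemma, proved in Section \ref{sec:remaining}, states that the phase is differentiable and gives a crude bound on its derivatives.

\begin{lemma}\label{lem:phase}
We have $\vartheta\in\mathcal Q$, and $D\vartheta$ and $\partial\vartheta$ are given by the pointwise directional derivatives. Moreover,
\begin{equation}\label{eq:w}
w(q):=|P+\partial\vartheta(q)|^2+\alpha^{-2}\|D\vartheta(q)\|^2\le CP^2\alpha^8\big(1+\|m_q\|_{C^2(B_\alpha)}\big)^4 .
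\end{equation}
\end{lemma}

Theorem \ref{thm:main} follows from the variational principle and the following estimate.

\begin{proposition}\label{prop:main}
For large $\alpha$ and all $P\in\R^3$, the state $\Psi=\Psi_\alpha(P)$ is a non-zero element of $\mathcal Q$, and $\langle\Psi,H_\alpha(P)\Psi\rangle/\|\Psi\|^2$ is bounded by the right side of \eqref{eq:main}.
\end{proposition}

\section{Proof of Proposition \ref{prop:main}}

\subsection{The total energy}

Let $w_x(q)=w((q+2\alpha\varphi)^x)$ and
\begin{equation}
\mathcal N=\|\Phi\|^2,\qquad
\mathcal E=\langle\Phi,\widetilde H_\alpha\Phi\rangle,\qquad
\mathcal K=\int\E\big[w_x\,\Phi(x,\cdot)^2\big]\dd x .
\end{equation}
We show in Sections \ref{sec:E} and \ref{sec:K}, without using the next lemma, that $\Phi\in D(\nabla_x)\cap D(\N^{1/2})$ and $\mathcal K<\infty$.

\begin{lemma}\label{lem:total}
The state $\Psi=\Psi_\alpha(P)$ belongs to $\mathcal Q$, $\|\Psi\|^2=\mathcal N$, and
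\begin{equation}
\langle\Psi,H_\alpha(P)\Psi\rangle\le\eP\mathcal N+\mathcal E+\mathcal K .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Xi=W\Phi$. Since $\mu$ is translation invariant,
\begin{equation}\label{eq:law}
\E[AF^2]=\int\E\big[A(q^x)\,|\Xi(x,q)|^2\big]\dd x
\end{equation}
whenever $A\ge0$ or the right side converges absolutely. The choices $A=1$, $A=w$ and $A=q(h_0^\Lambda)$ give
\begin{equation}\label{eq:three}
\|F\|^2=\mathcal N,\qquad\E[wF^2]=\mathcal K,\qquad
\langle F,\phi(h_0^\Lambda)F\rangle=\langle\Xi,\phi(h_x^\Lambda)\Xi\rangle .
\end{equation}

By definition, $F(q)$ is the $L^2(\mathrm dx)$ norm of $\Xi(x,q^{-x})$. After a shift of $x$, $F(q^y)$ is the norm of $\Xi(x+y,q^{-x})$. The triangle inequality therefore gives
\begin{align*}
|F(q^y)-F(q)|^2&\le\int|\Xi(x+y,q^{-x})-\Xi(x,q^{-x})|^2\dd x,\\
|F(q_t)-F(q)|^2&\le\int|\Xi(x,(q_t)^{-x})-\Xi(x,q^{-x})|^2\dd x .
\end{align*}
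We take expectations and use \eqref{eq:mehler}, \eqref{eq:flow} and translation invariance to get
\[
\|(e^{-iy\cdot P_f}-1)F\|\le\|\Xi(\cdot+y)-\Xi\|,\qquad
\langle F,(1-e^{-t\N})F\rangle\le\langle\Xi,(1-e^{-t\N})\Xi\rangle .
\]
Divide by $|y|$ and $t$, and let $y\to0$ along the axes and $t\to0$. It follows that $F\in\mathcal Q$, $\|P_fF\|\le\|\nabla_x\Xi\|$ and $\|\N^{1/2}F\|\le\|\N^{1/2}\Xi\|$. Together with \eqref{eq:three} for $\Lambda\to\infty$, this proves
\begin{equation}\label{eq:convex}
\langle F,H_\alpha(0)F\rangle\le\langle\Xi,H_\alpha\Xi\rangle=\eP\mathcal N+\mathcal E .
\end{equation}

Now we add the phase. The product rule gives
\[
(P_f-P)\Psi=e^{i\vartheta}\big(i\partial F-(P+\partial\vartheta)F\big),\qquad
D\Psi=e^{i\vartheta}\big(DF+iF\,D\vartheta\big).
\]
To be precise, these identities hold with $\min\{F,k\}$ in place of $F$. The right sides converge in $L^2$ as $k\to\infty$ because $\E[wF^2]<\infty$, and so $\Psi\in\mathcal Q$. Since $F$ and $\vartheta$ are real, there are no cross terms in the squared norms. The interaction energy depends only on $|\Psi|=F$, for every $\Lambda$ and hence in the limit. We obtain the identity
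\[
\langle\Psi,H_\alpha(P)\Psi\rangle=\langle F,H_\alpha(0)F\rangle+\E[wF^2],
\]
and the lemma follows from \eqref{eq:three} and \eqref{eq:convex}.
\end{proof}

\subsection{A short guide to the proof}

Two independent tasks remain. The term $\mathcal E$ does not involve $P$ and is a Gaussian integral of a polynomial. Mode $j$ contributes $(\sigma_j\omega_j^2+\sigma_j^{-1}-2)/(4\alpha^2)$, which is smallest for $\sigma_j=\omega_j^{-1}$. For a zero mode this would be infinite. A finite variance $\sigma$ misses the optimum by order $\alpha^{-2}\sigma^{-1}$ and produces a remainder of order $\alpha^{-4}\sigma^2$. Balancing the two explains the choice $\sigma=\alpha^{2/3}$ and the error $\alpha^{-8/3}$.

In $\mathcal K$ the field is a small perturbation of $2\alpha\varphi$, and with overwhelming probability the polaron lies well inside the ball of radius $\alpha$ around the electron. In that event $Y$ is exactly covariant, so $P+\partial\vartheta=0$. The Newton step removes the dependence on $Z$ to first order. Thus $\|D\vartheta\|\approx\|P\cdot\nabla\varphi\|/(\alpha\M)$, and $w\approx P^2/(2\alpha^4\M)$ by \eqref{eq:mass}.

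\subsection{The norm and the energy contribution $\mathcal E$}\label{sec:E}

\begin{proposition}\label{prop:E}
We have $\Phi\in D(\nabla_x)\cap D(\N^{1/2})$ and
\begin{equation}
1\le\mathcal N\le1+C\alpha^{-4/3},\qquad
\Big|\mathcal E-\frac{\Tr(\sqrt{\HP}-1)}{2\alpha^2}\Big|\le C\alpha^{-8/3}.
\end{equation}
\end{proposition}

\begin{proof}
Odd moments of $\nu$ vanish, so $\mathcal N=1+\alpha^{-2}\langle u,\Sigma u\rangle$. The bound on $\mathcal N$ follows from $\Sigma\le\alpha^{2/3}$. We evaluate the three terms of \eqref{eq:shift} in turn.

\emph{Electron.} Since $\psi$ and $u$ are in $H^1$, we have $\Phi\in D(\nabla_x)$. By $\hP\psi=0$ and Lemma \ref{lem:pekar}(iii),
\[
\langle\Phi,\hP\Phi\rangle=\alpha^{-2}\tau,\qquad
\tau:=\langle\hP u,\Sigma u\rangle=\frac14\sum_j\sigma_j(1-\omega_j^2).
\]

\emph{Interaction.} For $v\in\hh$,
\[
\E_\nu\big[q(v)\big(\psi(x)-\alpha^{-1}q(u_x)\big)^2\big]=-2\alpha^{-1}\psi(x)\langle v,\Sigma u_x\rangle .
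\]
Take $v=h^\Lambda_x+\varphi$, integrate over $x$ and let $\Lambda\to\infty$. By Lemma \ref{lem:pekar},
\[
\alpha^{-1}\langle\Phi,\phi(h_x+\varphi)\Phi\rangle=-2\alpha^{-2}\langle g,\Sigma u\rangle=-2\alpha^{-2}\tau .
\]

\emph{Field.} Let $\xi=\frac12\sum_j(1-\sigma_j^{-1})q(e_j)e_j$. Then $D\Upsilon=\xi\Upsilon$ and $D(q(v)\Upsilon)=(v+q(v)\xi)\Upsilon$. Centered jointly Gaussian variables satisfy $\E[X_1^2X_2^2]\le3\,\E[X_1^2]\,\E[X_2^2]$. Hence
\begin{align*}
\|\N^{1/2}\Upsilon\|^2&=\E_\nu\|\xi\|^2=\frac14\sum_j(\sigma_j+\sigma_j^{-1}-2)\le C\alpha^{2/3},\\
\|\N^{1/2}q(v)\Upsilon\|^2&\le2\|v\|^2+6\langle v,\Sigma v\rangle\,\E_\nu\|\xi\|^2\le C\alpha^{4/3}\|v\|^2 .
\end{align*}
(These computations apply first to finitely many modes, with uniform bounds, and extend because $D$ is closed.) Thus $\Phi\in D(\N^{1/2})$. The cross term in $\langle\Phi,\N\Phi\rangle$ vanishes since $\int\psi(x)u_x\dd x=0$, and so
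\[
\alpha^{-2}\langle\Phi,\N\Phi\rangle=\frac1{4\alpha^2}\sum_j(\sigma_j+\sigma_j^{-1}-2)+O(\alpha^{-8/3}).
\]

Adding the three terms, we find
\[
\mathcal E=\frac1{4\alpha^2}\sum_j\big(\sigma_j\omega_j^2+\sigma_j^{-1}-2\big)+O(\alpha^{-8/3}).
\]
By \eqref{eq:sigma} the summand equals $2(\omega_j-1)$ if $\omega_j>0$. For each of the finitely many zero modes it equals $2(\omega_j-1)+\alpha^{-2/3}$.
\end{proof}

\subsection{Energy contribution $\mathcal K$}\label{sec:K}

\begin{proposition}\label{prop:K}
For all $P\in\R^3$,
\begin{equation}
\mathcal K\le\frac{P^2}{2\alpha^4\M}\,\mathcal N+CP^2\alpha^{-14/3}.
\end{equation}
\end{proposition}

\begin{proof}
Write
\[
m:=m_{q+2\alpha\varphi}=m_*+n,\qquad n(y)=\langle\varphi,T_y(f-\varphi)\rangle+m_q(y).
\]
Under $\nu$, each $\nabla^\beta n(y)$ with $|\beta|\le3$ is Gaussian with mean $O(\alpha^{-1})$ and variance $O(\alpha^{-4/3})$, uniformly in $y$. By \eqref{eq:sobolev},
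\begin{equation}\label{eq:noise}
\E_\nu\|n\|_{C^2(B)}^p\le C_p|B|\,\alpha^{-2p/3}
\end{equation}
for $p>3$ and every ball $B$ of radius at least one. To pass from $\Phi^2$ to $\nu$ we use the Cauchy--Schwarz inequality and $\alpha^{-2}\Sigma\le1$. For $A\ge0$ they give
\begin{equation}\label{eq:CS}
\E\big[A\,\Phi(x,\cdot)^2\big]\le C\rho(x)\big(\E_\nu A^2\big)^{1/2},\qquad\rho(x)=\psi(x)^2+\|u_x\|^2 .
\end{equation}
By \eqref{eq:gap} and Lemma \ref{lem:pekar}(ii), $\int e^{2a|x|}\rho(x)\dd x<\infty$ for some $a>0$. We split $\mathcal K=\mathcal K_1+\mathcal K_2$ into the contributions of the set
\[
G=\big\{(x,q):\ |x|<\alpha/2,\ \|n\|_{C(B_{2\alpha})}<b\big\}
\]
and of its complement.

\medskip\noindent\underline{Term $\mathcal K_1$.} Let $X(x,m)=x+Y(m(x+\cdot))$. Since translations act unitarily on $\hh$, the definition of $w$ reads
\begin{equation}\label{eq:wx}
w_x(q)=\big|\nabla_x\big(P\cdot X(x,m)\big)\big|^2+\alpha^{-2}\sup_{v\in\hh,\ \|v\|=1}\Big|\frac{\mathrm d}{\mathrm dt}P\cdot X(x,m+tm_v)\Big|_{t=0}^2 .
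\end{equation}
On $G$, and for $\alpha>2r$, we have $B_r\subset x+B_\alpha\subset B_{2\alpha}$. Moreover $m<2b$ on $B_{2\alpha}\setminus B_r$, so $\chi(m)$ vanishes there, and $\int_{B_r}\chi(m)\dd y\ge s$. Therefore \eqref{eq:Y} becomes
\begin{equation}\label{eq:X}
X(x,m)=z(m)+\frac2{\M}\nabla m(z(m)),\qquad
z(m)=\frac{\int_{B_r}y\,\chi(m(y))\dd y}{\int_{B_r}\chi(m(y))\dd y}\in B_r .
\end{equation}
The conditions defining $G$ are open in $(x,m)$, so we may differentiate this formula. It does not contain $x$, and hence the first term in \eqref{eq:wx} vanishes.

On the convex set $\{\|m-m_*\|_{C(B_r)}<b\}$ the denominator of $z$ is at least $s$, so $|z'(m)\dot m|\le C\|\dot m\|_{C(B_r)}$ for every direction $\dot m$. Also $z(m_*)=0$, because $m_*$ is even. With $N=\|n\|_{C^2(B_r)}$ we conclude that $|z(m)|\le CN$. By \eqref{eq:mass} and the boundedness of $\nabla^3m_*$,
\[
\Big|\mathbf 1+\frac2{\M}\nabla^2m(z(m))\Big|\le CN .
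\]
Now let $\|v\|=1$. Then $\|m_v\|_\infty\le C\alpha^{-1}$ and $\nabla m_v(y)=-\langle v,T_y\nabla f\rangle/(2\alpha)$. With $z=z(m)$,
\[
\frac{\mathrm d}{\mathrm dt}P\cdot X(x,m+tm_v)\Big|_{t=0}
=P\cdot\Big(\mathbf 1+\frac2{\M}\nabla^2m(z)\Big)z'(m)m_v-\frac{\langle v,T_z(P\cdot\nabla f)\rangle}{\alpha\M}.
\]
The first term is bounded by $CN|P|/\alpha$. By \eqref{eq:mass} and the choice of $f$, the second is bounded by $\big((2\M)^{-1/2}+C\alpha^{-1}\big)|P|/\alpha$. Thus
\[
w_x(q)\le\frac{P^2}{\alpha^4}\Big(\frac1{2\M}+C\big(\alpha^{-1}+N+N^2\big)\Big)\qquad\text{on }G .
\]
From \eqref{eq:CS}, and \eqref{eq:noise} with $B=B_r$ and $p=4$, we get
\[
\mathcal K_1\le\frac{P^2}{2\alpha^4\M}\,\mathcal N+CP^2\alpha^{-14/3}.
\]

\noindent\underline{Term $\mathcal K_2$.} By \eqref{eq:w}, and \eqref{eq:noise} with $B=x+B_\alpha$ and $p=16$, we have $(\E_\nu w_x^4)^{1/4}\le CP^2\alpha^8$ uniformly in $x$. Markov's inequality and \eqref{eq:noise} with $p=90$ give $\nu(\|n\|_{C(B_{2\alpha})}\ge b)\le C\alpha^{-57}$. By \eqref{eq:CS} and one more application of Cauchy--Schwarz,
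\[
\mathcal K_2\le CP^2\alpha^8\Big(\alpha^{-57/4}\int\rho\dd x+\int_{|x|\ge\alpha/2}\rho\dd x\Big)\le CP^2\alpha^{-6}.\qedhere
\]
\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop:main}}

By Lemma \ref{lem:total}, $\Psi\in\mathcal Q$, $\|\Psi\|^2=\mathcal N\ge1$ and
\[
\frac{\langle\Psi,H_\alpha(P)\Psi\rangle}{\|\Psi\|^2}\le\eP+\frac{\mathcal E}{\mathcal N}+\frac{\mathcal K}{\mathcal N}.
\]
Proposition \ref{prop:E} gives $|\mathcal E/\mathcal N-\mathcal E|\le C\alpha^{-10/3}$. Together with Proposition \ref{prop:K} this yields
\[
\frac{\mathcal E}{\mathcal N}\le\frac{\Tr(\sqrt{\HP}-1)}{2\alpha^2}+C\alpha^{-8/3},\qquad
\frac{\mathcal K}{\mathcal N}\le\frac{P^2}{2\alpha^4\M}+C\alpha^{-8/3}\frac{P^2}{\alpha^2},
\]
which proves Proposition \ref{prop:main} and Theorem \ref{thm:main}.\qed

\section{Remaining Proofs}\label{sec:remaining}

\begin{proof}[Proof of Lemma \ref{lem:pekar}]
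We use a version of the Lieb--Yamazaki argument \cite{LY}. The function $k_x=(1-\Delta)^{-1}h_x$ satisfies $h_x=(1-\Delta_x)k_x$ and
\begin{equation}\label{eq:k}
\|k_x\|^2+\|\nabla_xk_x\|^2=\frac1{(2\pi)^3}\int\frac{\mathrm dp}{p^2(1+p^2)}<\infty .
\end{equation}
For $\eta\in H^1(\R^3)$ we have $h_x\eta=k_x\eta+\nabla_xk_x\cdot\nabla\eta-\nabla_x\cdot(\eta\nabla_xk_x)$, and therefore
\begin{equation}\label{eq:LY}
\|(h_\cdot+\varphi)\eta\|_{H^{-1}(\R^3;\hh)}\le C\|\eta\|_{H^1}.
\end{equation}
The same argument applies to $h_x-h_x^\Lambda$, with the integral in \eqref{eq:k} restricted to $|p|>\Lambda$. This shows that the limit $g=(h_\cdot+\varphi)\psi$ exists.

(i) By \eqref{eq:phi}, $\int\psi(x)g_x\dd x=0$. Both claims now follow from the definition of $R$.

(ii) Let $\zeta(x)=e^{a\min\{|x|,L\}}$, so that $|\nabla\zeta|\le a\zeta$. The localization identity $\langle\zeta u,\hP\zeta u\rangle=\langle\zeta u,\zeta g\rangle+\|u\nabla\zeta\|^2$, together with \eqref{eq:gap} and \eqref{eq:LY}, gives
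\[
\gamma\|\zeta u\|_{H^1}^2\le C\|\zeta u\|_{H^1}\|\zeta\psi\|_{H^1}+a^2\|\zeta u\|^2+\|\zeta\psi\|^2\|u\|^2 .
\]
For small $a$ we have $a^2<\gamma$, and $\|\zeta\psi\|_{H^1}$ is bounded uniformly in $L$. Hence so is $\|\zeta u\|_{H^1}$, and we let $L\to\infty$.

(iii) For $v\in\hh$ the potential $V^v\in L^6(\R^3)$ is relatively bounded with respect to $-\Delta$. Second order perturbation theory for the isolated simple eigenvalue of $\hP$ gives
\[
\mathcal F^{\rm Pek}(\varphi+tv)=\eP+t^2\big(\|v\|^2-\langle V^v\psi,RV^v\psi\rangle\big)+O(t^3),
\]
where the linear term vanishes by \eqref{eq:phi}. Since $RV^v\psi=2u^v$ and $R\hP R=R$, this is the stated formula, and it shows $\HP\le1$. The bound $\HP\ge0$ holds because $\varphi$ is a minimizer. Summing over an orthonormal basis gives $\Tr(1-\HP)=4\langle u,\hP u\rangle<\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
All norms of functions of $y$ are taken on $B_\alpha$. The map $Z$ is continuously differentiable on $C(B_\alpha)$. Since $\kappa\ge s/2$, $|Z|<\alpha$, and $\chi'$ and $\kappa'$ are bounded, we have $|Z'(m)\dot m|\le C\alpha^4\|\dot m\|_\infty$. Consequently $Y$ is continuously differentiable on $C^2(B_\alpha)$, with
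\begin{equation}\label{eq:Yprime}
\begin{gathered}
Y'(m)\dot m=\Big(\mathbf 1+\frac2{\M}\nabla^2m(Z)\Big)Z'(m)\dot m+\frac2{\M}\nabla\dot m(Z),\\
|Y'(m)\dot m|\le C\alpha^4(1+\|m\|_{C^2})\|\dot m\|_{C^1}.
\end{gathered}
\end{equation}
The pointwise derivatives of $\vartheta$ are
\[
\partial_j\vartheta(q)=P\cdot Y'(m_q)\nabla_jm_q,\qquad
\langle v,D\vartheta(q)\rangle=P\cdot Y'(m_q)m_v .
\]
As $\|m_v\|_{C^2}\le C\|v\|$, the bound \eqref{eq:w} follows from \eqref{eq:Yprime}. By \eqref{eq:sobolev}, $\|m_q\|_{C^2}$ has finite moments of all orders under $\mu$. The same is then true of $\vartheta$ and its pointwise derivatives.

It remains to identify the latter with the operator derivatives. The function $y\mapsto\vartheta(q^y)$ is $C^1$, so $e^{-itP_{f,j}}\vartheta-\vartheta=\int_0^te^{-it'P_{f,j}}\partial_j\vartheta\dd t'$. Hence $\vartheta\in D(P_f)$ and $P_f\vartheta=i\partial\vartheta$.

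For $D$, let $\Pi_k$ be the projection onto the span of $e_1,\dots,e_k$, and write $\Pi_kq=\sum_{j\le k}q(e_j)e_j$. By \eqref{eq:sobolev} and dominated convergence, $m_{\Pi_kq}\to m_q$ in $L^p(\mu;C^2(B_\alpha))$ for all $p<\infty$. Each $\vartheta(\Pi_kq)$ is a $C^1$ function of finitely many variables, with polynomially bounded gradient $\Pi_k(D\vartheta)(\Pi_kq)$. These functions and their gradients converge to $\vartheta$ and $D\vartheta$ in probability. They are bounded in $L^4(\mu)$ by \eqref{eq:Y} and \eqref{eq:Yprime}, and so they converge in $L^2(\mu)$. Since $D$ is closed, the lemma follows.
\end{proof}

\end{document}
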